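\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\ill}{\operatorname{ill}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FF}{\mathbb F_2}

\begin{document}

\title{A characterization of weak saturation limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{weak saturation number} $\wsat(n,F)$ is the least number of edges in an $n$-vertex graph whose non-edges can be added one by one so that each completes a new copy of $F$. Alon proved in 1985 that $\wsat(n,F)/n$ tends to a limit $w_F$. We determine all possible values of this limit. The values below $3/2$ were found by Ascoli and He. We show that a real number $w\ge 3/2$ equals $w_F$ for some graph $F$ if and only if it is the infimum of a computable sequence of rationals. In particular, $w_F$ can be irrational, and even uncomputable. We also disprove Tuza's conjecture from 1992 that $\wsat(n,F)=w_Fn+O(1)$: for one connected graph $F$, the convergence in Alon's theorem has no computable rate.
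\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if all its missing edges are forced by a fixed pattern. The weak version goes back to Bollob\'as \cite{Bol}. Let $F$ be a graph without isolated vertices. A graph $G$ is \emph{weakly $F$-saturated} if its non-edges can be added in some order so that each lies in a copy of $F$ at the moment when it is added. The least number of edges in such a graph on $n$ vertices is denoted by $\wsat(n,F)$. This number is known for complete graphs \cite{Alon,Kal}, but for few other families. The basic general result is due to Alon \cite{Alon}, who showed that the \emph{weak saturation limit}
$$w_F:=\lim_{n\to\infty}\frac{\wsat(n,F)}{n}$$
always exists. His theorem was extended to hypergraphs by Shapira and Tyomkyn \cite{ST}, and to weak rainbow saturation by Li, Ma and Xie \cite{LMX}.

These existence proofs say neither what the limit can be nor how fast it is approached. On the second point, Tuza made the following conjecture.

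\begin{conjecture}[\cite{Tuza}]\label{conj}
For every graph $F$, we have $\wsat(n,F)=w_Fn+O(1)$.
\end{conjecture}

If $F$ has minimum degree $\delta$, then $\frac\delta2-\frac1{\delta+1}\le w_F\le\delta-1$; see \cite{FGJ,TZ}. Conjecture~\ref{conj} holds when $w_F=\delta-1$ \cite{TZ} and when $w_F<\delta/2$ \cite{AH}. Its analogue for the best matroid lower bound on $\wsat(n,F)$ is also true \cite{TZrank}.

On the first point, Terekhov and Zhukovskii \cite{TZ} realized an arithmetic progression of values with difference $\frac1{\delta+1}$, and asked how the limits are distributed. Ascoli and He \cite{AH} determined all limits smaller than $\delta/2$, which are rational, and showed that every rational number in $[\delta/2,\delta-1]$ occurs. They left open whether there are any others.

\begin{question}[\cite{AH,TZ}]\label{ques}
Which real numbers are weak saturation limits of graphs with minimum degree $\delta$? Are they all rational?
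\end{question}

We answer this question completely. A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. By the results above, only the following range remains.

\begin{theorem}\label{th:main}
Let $\delta\ge3$ be an integer and let $\delta/2\le w\le\delta-1$. There is a graph $F$ with minimum degree $\delta$ and $w_F=w$ if and only if $w$ is upper semicomputable. For irrational $w$, the graph $F$ can be taken to be connected.
\end{theorem}

Combining this with \cite[Theorems 1.1 and 1.2]{AH} gives the full list of limits.

\begin{corollary}
The set of weak saturation limits of graphs is
$$\{0,1\}\cup\Big\{1-\frac1k: k\ge3\Big\}\cup\Big\{\frac32-\frac1k: k\ge4\text{ even}\Big\}\cup\Big\{w\ge\frac32: w\text{ is upper semicomputable}\Big\}.$$
\end{corollary}

Thus $\sqrt3$, $e$ and $\pi$ are weak saturation limits, and so are some numbers that no algorithm can approximate to a prescribed precision. It follows that Conjecture~\ref{conj} is false, and that the error term in Alon's theorem admits no effective improvement.

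\begin{corollary}\label{cor:rate}
There is a connected graph $F$ such that, for every computable sequence of positive rationals $g(n)\to0$, we have $\wsat(n,F)>w_Fn+g(n)n$ for infinitely many $n$.
\end{corollary}

Theorem~\ref{th:main} relies on one deep result, the theorem of Bowen, Chapman and Vidick \cite{BCV} behind the refutation of the Aldous--Lyons conjecture. Our second theorem does not use that result. It gives an elementary disproof of both Conjecture~\ref{conj} and the rationality of $w_F$.

\begin{theorem}\label{th:alg}
Let $\delta\ge3$ and let $w\in(\delta/2,\delta-1)$ be an irrational algebraic number. There is a connected graph $F$ with minimum degree $\delta$ such that $w_F=w$ and
$$\wsat(n,F)\ge wn+n\,2^{-O(\sqrt{\log n})}.$$
\end{theorem}

The proofs consist of three reductions. The first turns a density problem for graphs with local constraints into a weak saturation problem. It builds on the counting of newly used vertices in \cite{AH,TZ}, and on the idea in \cite{AH} of packing many gadgets into one graph. The second makes local constraints certify the binary digits of a density one at a time. The third supplies a certificate for the $i$th digit at a cost polynomial in $i$, which is affordable because that digit has weight $2^{-i}$. Both the statement of Theorem~\ref{th:main} and the control of a density by a machine have a precedent in the characterization of entropies of multidimensional subshifts by Hochman and Meyerovitch \cite{HM}.

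Section~\ref{sec:pre} contains terminology, two lemmas and the results that we quote. Section~\ref{sec:proof} gives the three reductions and deduces our theorems. Section~\ref{sec:end} lists some open problems.

\section{Preliminaries}\label{sec:pre}

For a vertex set $S$ in a graph, $\partial S$ denotes the set of edges with exactly one end in $S$. We write $[n]=\{1,\dots,n\}$.

A \emph{structure} $Y$ is a finite set of labelled vertices with ten partial injections from $Y$ to $Y$. We view it as a digraph whose arcs have ten colors, with loops allowed. Distances ignore directions, and balls are induced. A \emph{rule} consists of a finite set of labels, some of which are \emph{marked}, and a list of allowed rooted balls of radius $4$. A vertex is \emph{legal} if its ball is isomorphic to one on the list. Let $\mk(Y)$ and $\ill(Y)$ be the numbers of marked and of illegal vertices.

A \emph{system} is a non-empty finite set $X$ with some permutations of $X$ and some data bits at each point. A \emph{test} $T$ specifies the numbers of permutations and of data bits, together with a Boolean circuit. Each input of the circuit is a statement about a point $x$, either ``$ux=vx$'' or ``the $i$th data bit of $ux$ is $1$'', where $u,v$ are words in the permutations and their inverses. The point $x$ \emph{passes} or \emph{fails} according to the output. Let $|T|$ be the length of the description of $T$, with all words written out and the two numbers in unary. We call $T$ \emph{satisfiable} if some system has no failing point. We say that $T$ \emph{rejects} $X$ if at least $|X|/|T|$ points fail. These tests are a variant of the subgroup tests of \cite{BCLV}.

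Our first lemma is standard; part (ii) is Alon's argument.

\begin{lemma}\label{le:basic}
Let $F$ have $h$ vertices and minimum degree $\delta$.
\begin{itemize}
\item[\rm(i)] If a vertex $v$ has $\delta-1$ neighbors in a clique of order at least $h$, then all other edges from $v$ to the clique can be added so that each completes a copy of $F$.
\item[\rm(ii)] We have $w_F=\inf_{n\ge h}(\wsat(n,F)+h^2)/n$. In particular, $w_F$ is upper semicomputable.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $v$ play the role of a vertex of degree $\delta$. By (i), joining two weakly saturated graphs of order at least $h$ by a copy of $K_{h,h}$ gives a weakly saturated graph. Hence $\wsat(n,F)+h^2$ is subadditive for $n\ge h$, and (ii) follows from Fekete's lemma.
\end{proof}

The next lemma provides our building blocks.

\begin{lemma}\label{le:cell}
Fix an integer $k\ge3$ and reals $\theta\in(0,1)$ and $R\ge2$. There are $b,c_0>0$ such that the following holds for all large even $N$ and all even $L$ with $2\le L-\theta N\le R$. Some graph on $\mathbb Z_N$ contains the cycle $0,1,\dots,N-1$, has $L$ vertices of degree $k-1$, called \emph{light}, and has $N-L$ vertices of degree $k$. Moreover, writing $\ell(S)$ for the number of light vertices in $S$, every non-empty proper subset $S$ satisfies:
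\begin{itemize}
\item[\rm(i)] $|\partial S|+\ell(S)-\theta|S|\ge2+c_0|\partial S|$;
\item[\rm(ii)] if $|\partial S|\le2$, then $k=3$, and $S$ or its complement is an interval of at most $b$ light vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Declare $i$ light if $\lfloor(i+1)L/N\rfloor>\lfloor iL/N\rfloor$, and \emph{heavy} otherwise. Every interval $I$ satisfies $|\ell(I)-L|I|/N|<1$. In particular, an interval of light vertices has size at most $b:=\lceil2/(1-\theta)\rceil$. List the heavy vertices cyclically as $u_0,u_1,\dots$, and add to the cycle the \emph{chords} $u_{2i}u_{2i+3}$. Finally, add a $(k-3)$-regular circulant graph whose differences lie within $k$ of $N/2$.

Suppose that $S$ consists of $h$ maximal intervals and that $t$ chords leave it. Let $\Phi$ be the left side of (i). Then $|\partial S|\ge2h+t$ and
\begin{equation}\label{eq:disc}
\Phi\ge|\partial S|-h+(L-\theta N)|S|/N.
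\end{equation}
Thus $\Phi\ge|\partial S|/2$ always, and $\Phi\ge3$ if $h+t\ge3$.

If $h+t\le2$, we claim that one side of the cut has at most $2h+t-2$ heavy vertices. For $h=1$, consider the side with fewer heavy vertices. If it has at least four, then a chord leaves it at each end, contrary to $t\le1$. Otherwise it contains no chord, and so has exactly $t$ heavy vertices. For $h=2$ and $t=0$, ignore the circulant, suppress the light vertices and contract the chords. We obtain a cut with at most four edges in the square of a long cycle. One side of such a cut has at most one vertex, which proves the claim.

If the side given by the claim is $S$, then $\ell(S)\ge|S|-(2h+t-2)$, so $\Phi\ge2+(1-\theta)$. Otherwise $|S|\ge N-4b-2$, and \eqref{eq:disc} gives $\Phi\ge5/2$. Together with $\Phi\ge|\partial S|/2$, these bounds prove (i) with $c_0=(1-\theta)/16$.

If $|\partial S|\le2$, then $h=1$ and $t=0$, so one side is an interval of light vertices. No edge of the circulant leaves this short interval, and hence $k=3$.
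\end{proof}

The remaining results are needed only in Section~\ref{sec:games}. We write $\tr$ for the normalized trace, and $\|A\|_2^2=\tr(A^*A)$.

A \emph{game} consists of integers $m,\Lambda$, a binary string $q(z)$, called a \emph{question}, for each $z\in\FF^m$, and a set $A_y\subseteq\FF^\Lambda\times\FF^\Lambda$ for each \emph{seed} $y\in\FF^{m-1}$. Here $A_y$ is the set of accepted answers to the pair of questions $q(y0),q(y1)$. The game is \emph{tailored} if each seed has a set of \emph{readable} coordinates such that the elements of $A_y$ with any given values in these coordinates form an affine subspace, possibly empty. A \emph{strategy} assigns to each question $q$ commuting unitary involutions $V_{q,1},\dots,V_{q,\Lambda}$, all on one finite-dimensional space. With $E_{q,a}=\prod_j\frac12(I+(-1)^{a_j}V_{q,j})$, its \emph{value} is
$$\mathbb E_y\sum_{(a,b)\in A_y}\tr\big(E_{q(y0),a}E_{q(y1),b}\big).$$

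\begin{theorem}[{\cite[Theorem 2.31]{BCV}}]\label{th:BCV}
From a Turing machine $\mathcal M$ one can compute in polynomial time a tailored game, given by circuits for the questions, the readable coordinates and membership in $A_y$, with the following properties.
\begin{itemize}
\item[\rm(i)] If $\mathcal M$ halts, then some strategy of value $1$ consists of signed permutation matrices such that, for every seed, the $2\Lambda$ matrices of its two questions commute and the readable ones are diagonal.
\item[\rm(ii)] If $\mathcal M$ does not halt, then every strategy has value at most $1/2$.
\end{itemize}
\end{theorem}

In this formulation the seed is the random input of the polynomial-time sampler of \cite{BCV}. Answers are padded to a common polynomial length by coordinates that are ignored.

\begin{theorem}[Gowers and Hatami \cite{GH}; see also \cite{DOT}]\label{th:GH}
Let $\Gamma$ be a finite group, let $0<\varepsilon<1/16$, and let $\varphi:\Gamma\to U(n)$ satisfy $\|\varphi(gh)-\varphi(g)\varphi(h)\|_2<\varepsilon$ for all $g,h$. Then there is a unitary representation $\pi$ of dimension between $n$ and $n/(1-4\varepsilon^2)$ such that $\|\pi(g)-\varphi(g)\oplus I\|_2=O(\varepsilon)$ for all $g$, with an absolute implied constant.
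\end{theorem}

\begin{lemma}[Bene\v s \cite{Ben}]\label{le:benes}
Every permutation of $\FF^m$ is a product of $2m-1$ permutations, each of which changes at most one coordinate of every vector.
\end{lemma}

\section{Proofs of Theorems~\ref{th:main} and \ref{th:alg}}\label{sec:proof}

The three reductions are Propositions~\ref{pr:graph}, \ref{pr:rule} and \ref{pr:test}. Their proofs are independent, and each has its own local notation.

\subsection{From rules to graphs}

\begin{proposition}\label{pr:graph}
For every $\delta\ge3$ and irrational $w\in(\delta/2,\delta-1)$ there is $\eta>0$ with the following property. Let $p,q,p',q'$ be positive integers such that $q,q'$ are odd, $\min\{q,q',|q-q'|\}\ge1/\eta$, and $p/q<w<p'/q'$. Put
$$\kappa=(p'-wq')-(p-wq),\qquad \alpha=(p'-wq')/\kappa.$$
Suppose that a rule with at most $\eta\min\{q,q'\}$ labels, a number $1\le K\le\eta/\kappa$, and numbers $\alpha_n\in[0,\alpha]$ satisfy:
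\begin{itemize}
\item[\rm(i)] $\mk(Y)\le\alpha_n|Y|+K\ill(Y)$ for every structure with $|Y|\le n$;
\item[\rm(ii)] there are structures with $\ill(Y)=0$ and $\mk(Y)/|Y|$ arbitrarily close to $\alpha$.
\end{itemize}
Then there are a connected graph $F$ of minimum degree $\delta$ and a constant $c_F>0$ such that $w_F=w$ and $\wsat(n,F)\ge wn+c_F(\alpha-\alpha_n)n$ for all $n\ge|V(F)|$.
\end{proposition}

We encode vertices and arcs by gadgets that cost almost exactly $w$ edges per vertex. Any unintended use of $F$ will waste a fixed positive amount, which outweighs what it can gain.

\medskip\noindent\textbf{The gadgets.}
Put $j=\lfloor2w\rfloor-\delta\ge0$, $k=\delta-j\ge3$ and $\theta=2w-\lfloor2w\rfloor$, so that $2w=k+2j+\theta$. Apply Lemma~\ref{le:cell} with $R=2\delta+1$. A \emph{cell} is a graph from that lemma, joined by edges called \emph{legs} to $j+2$ further vertices, its \emph{hubs}, as follows. Some $L_2<L/2$ light vertices, no two of them consecutive among the light vertices, are joined to the second hub. The other light vertices are joined to the first hub. All $N$ vertices are joined to the last $j$ hubs. Every vertex of the cell now has degree $\delta$, and the total number $m$ of inner edges and legs satisfies
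\begin{equation}\label{eq:L}
L=2m-(k+2j)N,\qquad L-\theta N=2(m-wN).
\end{equation}

There are two kinds of \emph{unit}. A \emph{link} is a cell. A \emph{node} is a cell together with its first hub, which is called its \emph{port}. A unit $U$ \emph{owns} the $m$ edges just counted, and its \emph{surplus} is $\sigma=m-1-w|U|$. We also use a clique $Q$ of order $4\delta$, which owns its edges. For a subset $S$ of a unit or of $Q$, let $o(S)$ count the edges owned by that part which meet $S$. Let $\out(S)$ count the vertices outside $S$ on these edges.

\begin{claim}\label{cl:gap}
There is $c\in(0,\frac1{4\delta+4}]$, depending only on $w$ and $\delta$, such that
$$o(S)-w|S|\ge1+c(1+\out(S))$$
whenever $S$ is a non-empty subset of $Q$, or a non-empty proper subset of a unit with $|\sigma|\le\theta/4$.
\end{claim}

\begin{proof}
If $S\subseteq Q$, or if $S$ is the cell of a node, then the left side is at least $2$ and $\out(S)\le4\delta$. If $S$ is a proper subset of a cell, then the left side equals $\frac12(|\partial S|+\ell(S)-\theta|S|)$, with $\partial$ taken inside the cell. Since $\out(S)\le|\partial S|+\delta$, Lemma~\ref{le:cell}(i) applies.

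In the remaining case, $S$ is obtained from a node by deleting a non-empty subset $T$ of its cell. Let $\ell_i(T)$ count the legs from $T$ to the $i$th hub. The placement of the legs gives $\ell_2(T)\le\ell_1(T)+|\partial T|$. Hence
$$o(S)-w|S|=1+\sigma+\tfrac12\big(\theta|T|+|\partial T|+\ell_1(T)-\ell_2(T)\big)\ge1+\theta|T|/4,$$
while $\out(S)\le|T|+\delta$.
\end{proof}

As $w$ is irrational, we can choose a large even $q_0>b$ and an integer $p_0$ such that
$$0<\lambda:=p_0-wq_0\le\min\{\theta/84,\ c/(42\delta)\}.$$
We then take $\eta$ small enough in terms of $w,\delta,q_0,\lambda$; in particular, $\eta\le\lambda/(4\cdot21^5)$. Note that $\kappa\le\eta$.

The \emph{type} of a vertex in a structure consists of its label, the colors of its loops, and its \emph{degree}, which is the number $d\le20$ of non-loop arcs at it. The type of an arc is its color. We fix a unit for each type according to the following table.
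\begin{center}
\begin{tabular}{l|c|c|c}
unit & $N$ & $m$ & surplus\\ \hline
link of any color & $2q_0$ & $2p_0+1$ & $2\lambda$\\
marked node of degree $d$ & $q-1-dq_0$ & $p+1-dp_0$ & $\kappa(\alpha-1)-d\lambda$\\
unmarked node of degree $d$ & $q'-1-dq_0$ & $p'+1-dp_0$ & $\kappa\alpha-d\lambda$
\end{tabular}
\end{center}
Every surplus has absolute value at most $21\lambda\le\theta/4$. By \eqref{eq:L}, the numbers $N,L$ meet the conditions of Lemma~\ref{le:cell}. Any two of these cells either have the same $N$ and $L$, or have orders differing by more than $b$. We choose all the numbers $L_2$ to be even and at least $b+\delta+4$, and to be different for different types of the same order. The bound on the number of labels makes this possible. Thus each hub of a cell receives an even number of its legs. The order and these leg counts determine the type and identify the first two hubs.

\medskip\noindent\textbf{The graph $F$.}
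Fix distinct vertices $z_0,z_1,\dots,z_{j+2}\in Q$. The \emph{assembly} of a digraph with typed vertices and arcs has a node for each vertex and a link for each non-loop arc. The first two hubs of a link are the ports of its tail and its head. In all other cases, apart from the port of a node, the $i$th hub of a cell is $z_i$.

A \emph{pattern} is a rooted ball of radius $9$ in some structure, such that all vertices within distance $4$ of its root are legal. Its vertices keep their types from that structure. There are finitely many patterns. Let $F$ be the union of $Q$ and the following \emph{templates}, which are disjoint outside $Q$.
\begin{itemize}
\item[(F1)] The assembly of a single vertex, and that of two vertices joined by an arc, for all choices of types.
\item[(F2)] For each pattern and each vertex $v$ in the cell of its root, the assembly of the pattern together with the edge $vz_0$.
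\item[(F3)] For each type of link and each vertex $v$ of it, that link with hubs $z_1,\dots,z_{j+2}$ together with the edge $vz_0$.
\end{itemize}
The edges $vz_0$ are called \emph{triggers}. Vertices in cells have degree $\delta$ or $\delta+1$, and all other vertices have degree at least $\delta+2$. No edge joins two different cells. The graph $F$ is connected and has minimum degree $\delta$.

\medskip\noindent\textbf{The upper bound.}
Let $\ill(Y)=0$. Take the assembly of $Y$, enlarge $Q$ to a clique of order $|V(F)|$, and delete one inner edge from every cell. Call the result $G$. To complete a copy of $F$ it suffices to complete one template, since the others fit inside the clique.

By (F1) we can restore the deleted edges, first in the nodes and then in the links. Every vertex of $Y$ is the root of a pattern. Using (F2) with varying images of $z_0$, we can therefore join each vertex in the cell of a node to $\delta-1$ vertices of the clique. Lemma~\ref{le:basic}(i) lets us absorb these cells into the clique, and then the ports. All hubs are now in the clique, so the links are absorbed in the same way by (F3). Hence $G$ is weakly $F$-saturated.

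When we sum the surpluses, the terms containing $\lambda$ cancel, and so
$$|E(G)|-w|V(G)|=\kappa(\alpha|Y|-\mk(Y))+O(1).$$
Taking many disjoint copies of the structures in (ii) gives $w_F\le w$.

\medskip\noindent\textbf{The lower bound.}
Let $G$ be weakly $F$-saturated on $n\ge|V(F)|$ vertices. For each added edge, in order, choose a copy of $F$ that it completes. Continue this sequence with further copies of $F$ in $K_n$, each containing an edge not yet covered, until all edges are covered. Call the copies $F_1,F_2,\dots$, and let $H_t=F_1\cup\dots\cup F_t$. At step $t$, the vertices and edges of $H_{t-1}$ are \emph{old}, and the other vertices and edges of $F_t$ are \emph{new}. Suppose that there are $n_t$ new vertices and $a_t\ge1$ new edges, and put $s_t=a_t-1-wn_t$. There are at least as many steps as non-edges of $G$, so
\begin{equation}\label{eq:sum}
|E(G)|-wn\ge\sum_t s_t.
\end{equation}

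A step is \emph{idle} if $n_t=0$ and $a_t=1$; then $s_t=0$. It is \emph{standard} if the new vertices form one unit of $F_t$ and the new edges are exactly those owned by it. We then say that this unit is \emph{created}, and $s_t$ is its surplus. All other steps are \emph{wasteful}. Let $W$ be the sum of $s_t$ over the wasteful steps. Let $D$ be the set of vertices that are old ends of new edges in some wasteful step. We claim that
\begin{equation}\label{eq:waste}
W\ge c\big(|D|+\text{the number of wasteful steps}\big).
\end{equation}
Indeed, split the new vertices of a step among $Q$ and the units of $F_t$. Then $s_t+1$ is the sum of a term $o(S)-w|S|$ for each non-empty piece $S$, and a term $1$ for each new edge not counted in these. If a wasteful step has only one term, Claim~\ref{cl:gap} applies. Otherwise there are at least two terms. Each piece, even a whole unit, contributes at least $\frac12+c(1+\out(S))$, and each remaining edge contributes at least $\frac12+3c$. In both cases $s_t\ge c(1+d_t)$, where $d_t$ counts the old ends of new edges. This proves \eqref{eq:waste}.

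A created unit is \emph{clean} if it avoids $D$. Its cell is \emph{fresh} in $H_t$ if all vertices of the cell have degree $\delta$ in $H_t$. This is the case just after its creation.

\begin{claim}\label{cl:rigid}
Let $C$ be the cell of a clean unit. Suppose that $C$ is fresh in $H_{t-1}$ and that $F_t$ meets $C$. Then $C$ is a cell of $F_t$ of the same type, with the same legs and the same first two hubs. Any new edge at $C$ is a trigger of $F_t$.
\end{claim}

\begin{proof}
A wasteful step adds no edge at $C$, as the unit is clean. In a standard step, an old end of a new edge is a hub lying in $Q$ or in another unit, and so has more than $\delta$ old edges in $F_t$. It is therefore not in $C$. Hence at most one new edge $e$ meets $C$.

Let $A=V(F_t)\cap C$. Since $F_t$ has minimum degree $\delta$, it contains all old edges at vertices of $A$, except possibly one at each end of $e$. Thus $|\partial A|\le2$ in $C$, and $F_t$ contains all old edges inside $A$. By Lemma~\ref{le:cell}(ii), $A$ is connected. Its vertices have degree at most $\delta+1$ in $F_t$, so $A$ lies in one cell $C'$ of $F_t$.

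Suppose first that $k=3$ and that $A$ is an interval of at most $b$ light vertices. Both edges of $\partial A$ are missing from $F_t$, so $e$ joins the two ends of $A$ and closes a cycle. All other neighbors of $A$ in $F_t$ are hubs of $C$. Add to $A$ each such hub that lies in $C'$ and has at least two neighbors in $A$. Degrees inside $C'$ are at most $3$. Hence each of the first two hubs accounts for at most one boundary edge of the enlarged set in $C'$, and the other hubs account for none. This set has bounded size and contains a cycle, contrary to Lemma~\ref{le:cell}(ii).

Therefore $|C\setminus A|\le b$. Each hub of $C$ has at least $L_2-b-2\ge\delta+2$ neighbors in $F_t$, and so lies in no cell of $F_t$. Only $e$ could then join $A$ to $C'\setminus A$. As $C'$ is Hamiltonian, $C'=A$. Our choice of orders gives $A=C$, and shows that $C'$ and $C$ have equally many inner edges. Thus $e$, if it exists, has just one end in $C$.

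The hubs of $C$ must be the hubs of $C'$, since each receives many edges from $C'$. If a leg were missing from $F_t$, or if $e$ led to a hub, then some hub would receive an odd number of legs. So the legs agree and $e$ is a trigger. The leg counts now identify the type and the first two hubs.
\end{proof}

The process ends with $K_n$, so the cell of each clean unit eventually stops being fresh. We say that the unit \emph{fires} at that step. A created node is \emph{good} if it is clean and every created unit having its port as a hub is clean. The number $B$ of created nodes that are not good satisfies $B\le\delta|D|\le\delta W/c$.

\begin{claim}\label{cl:port}
Let $x$ be a good node with port $v$, and let $t$ be a step after the creation of $x$ and not after it fires.
\begin{itemize}
\item[\rm(a)] Every edge of $H_{t-1}$ at $v$ is a leg of $x$ or of a fresh created link.
\item[\rm(b)] If $v\in V(F_t)$, then $x$ is a node of $F_t$ of the same type, with port $v$.
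\end{itemize}
\end{claim}

\begin{proof}
We use induction on $t$. Part (a) holds just after the creation of $x$; assume it for $t$. If $v\notin V(F_t)$, then by Claim~\ref{cl:rigid} the copy $F_t$ misses all cells in (a), and nothing changes.

Let $v\in V(F_t)$. As $v\notin D$, the new edges at $v$, if any, are a single edge of an idle step or legs of a newly created unit. By Claim~\ref{cl:rigid}, all old edges of $F_t$ at $v$ are legs of $F_t$ with hub $v$, and there is at least one such edge. Thus $v$ is a hub with at most one incident edge that is not a leg. It is therefore a port of $F_t$. The node of $F_t$ with this port is not new and has an old leg at $v$. By (a) and Claim~\ref{cl:rigid}, this node is $x$, which proves (b).

A unit created with hub $v$ must now be a link, since the hubs of a node other than its own port lie in $Q$. A new edge at $v$ in an idle step would be a leg of a cell with other, old legs at $v$, contrary to Claim~\ref{cl:rigid}. Finally, no link in (a) fires, because a link with a trigger has all its hubs in $Q$. Hence (a) persists.
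\end{proof}

Call the first two hubs of a link its \emph{ends}, and let $d(x)$ be the degree in the type of a node $x$. When a good node $x$ fires, it is the root of a template (F2). By Claims~\ref{cl:rigid} and \ref{cl:port}, the $d(x)$ links at its port in that template are created links. Call a good node $x$ \emph{exact} if no other created link, at any time, has an end at its port.

Let $Y$ be the digraph of exact nodes, with labels and loops given by their types, and with an arc for each created link whose ends are ports of exact nodes. The arcs at each vertex are among those at the root of a pattern, so $Y$ is a structure. Put
$$Z=2\cdot(\text{the number of created links})-\sum_{x\text{ good}}d(x)\ge0.$$
At most $Z$ good nodes are not exact. Consequently at most $Z+20Z$ ends of created links are not at ports of exact nodes. So at most $21Z$ vertices $x$ of $Y$ are \emph{deficient}, meaning that their degree in $Y$ is less than $d(x)$.

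\begin{claim}\label{cl:legal}
We have $\ill(Y)\le21^5Z$.
\end{claim}

\begin{proof}
It suffices to show that $y\in Y$ is legal if its ball $A$ of radius $4$ contains no deficient vertex. Let $x$ be the first node of $A$ to fire, at step $t$. Then $x$ is the root of the assembly of a pattern $P$ in $F_t$, and the trigger is the only new edge.

Suppose that $x'\in A$ is a node of this assembly within distance $8$ of the root. It has $d(x')$ links there. By Claims~\ref{cl:rigid} and \ref{cl:port} and exactness, these are precisely the created links at $x'$, with the same colors and directions. The ports of the neighbors of $x'$ thus lie in $F_t$. By Claim~\ref{cl:port}(b), those neighbors which belong to $A$ are nodes of the assembly, with the correct types.

Every vertex of $A$ can be reached from $x$ within $A$ in at most $8$ steps. So $A$ embeds in $P$, and the embedding preserves types and matches all arcs at each vertex. Hence $A$ is isomorphic to the ball of radius $4$ about the image of $y$. That image is within distance $4$ of the root, and so is legal.
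\end{proof}

Summing the surpluses, and using (i) and Claim~\ref{cl:legal}, we obtain
\begin{align*}
\sum_t s_t&\ge W+\lambda Z-20\lambda B-\kappa(B+Z)+\kappa(\alpha|Y|-\mk(Y))\\
&\ge W-21\lambda\delta W/c+(\lambda-\kappa-21^5\kappa K)Z+\kappa(\alpha-\alpha_n)|Y|\\
&\ge W/2+\lambda Z/2+\kappa(\alpha-\alpha_n)|Y|.
\end{align*}
At most $|Y|+Z+B$ nodes and at most $Z+10(|Y|+Z)$ links are created. Each step has at most $|V(F)|$ new vertices, so \eqref{eq:waste} gives $n=O(W+Z+|Y|)$, with a constant depending on $F$. By \eqref{eq:sum}, $|E(G)|\ge wn+c_F(\alpha-\alpha_n)n$ for some $c_F>0$. In particular $w_F\ge w$. This completes the proof of Proposition~\ref{pr:graph}. \hfill$\square$

\subsection{From tests to rules}

\begin{proposition}\label{pr:rule}
Suppose that a polynomial-time algorithm assigns a test $T(\xi,u)$ to each binary string $\xi$ and dyadic rational $u\in[0,1)$. Then there is a constant $C$ with the following property. For every $\xi$ of length $\nu\ge2$ and every irrational $\alpha\in(0,1)$, there are a rule with at most $\nu^C$ labels and a number $u_0\in[0,\alpha)$ such that:
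\begin{itemize}
\item[\rm(i)] if $\beta\in[u_0,\alpha]$ and every test $T(\xi,u)$ with $u>\beta$ rejects all systems with at most $|Y|$ points, then $\mk(Y)\le\beta|Y|+\nu^C\ill(Y)$;
\item[\rm(ii)] if $T(\xi,u)$ is satisfiable for all $u<\alpha$, then there are structures with $\ill(Y)=0$ and $\mk(Y)/|Y|$ arbitrarily close to $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M=\nu^{O(1)}$ be a power of two, to be fixed at the end. Put $m_0=\lfloor\alpha M\rfloor$ and $u_0=m_0/M$. For a binary string $s$, let $0.s$ be the corresponding binary fraction, and let $T_s=T(\xi,(m_0+0.s)/M)$.

We first replace $T_s$ by a test $T'_s$ with short words. Introduce a permutation $\pi_u$ for each generator $u$, and for each terminal segment $u$ of a word in $T_s$, including the empty word. At a point $x$, require
$$\pi_\emptyset x=x,\qquad \pi_g\pi_ux=\pi_{gu}x,\qquad \pi_g\pi_{g^{-1}u}x=\pi_ux$$
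for generators $g$, whenever these permutations have been introduced. These conditions imply $\pi_ux=ux$ for every $u$. The test $T'_s$ then evaluates the circuit of $T_s$, reading $ux=vx$ as $\pi_u\pi_\emptyset x=\pi_vx$. Thus a point that passes $T'_s$ passes $T_s$, and $T'_s$ is satisfiable if $T_s$ is. Number its permutations $\pi_1,\pi_2,\dots$. It uses only the statements $\pi_ax=x$ and $\pi_b\pi_ax=\pi_cx$, and the data at the points $\pi_ax$.

\medskip\noindent\textbf{The rule.}
Each point of a system will be represented by a four-dimensional grid carrying a computation, as in the theory of tilings \cite{Ber}. Call the ten partial injections $f_1,f_2,f_3,f_4,g_1,g_2,g_3,h_0,h_1,h_2$. We say that $g$ \emph{respects} $f$ at $v$ if the following holds whenever $gv$ is defined: for each sign, $f^{\pm1}v$ is defined exactly when $f^{\pm1}gv$ is, and then $gf^{\pm1}v=f^{\pm1}gv$. A vertex is legal if the conditions below hold at it. Each can be read from a ball of radius $4$.
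\begin{itemize}
\item[(R1)] Every label includes a residue modulo $M$. The map $h_0$ is defined everywhere and adds $1$ to the residue. A vertex may be \emph{blank}, with no other arcs or information. The remaining conditions concern the other vertices.
\item[(R2)] For $i\ne j$, the maps $f_i^{\pm1}$ respect $f_j$. A \emph{floor} vertex is one where $f_4^{-1}$ is undefined. Some floor vertices are flagged as \emph{diagonal}. At a diagonal vertex, for each sign, either none of $f_1^{\pm1},f_2^{\pm1},f_3^{\pm1}$ is defined, or all three are and their product leads to a diagonal vertex.
\end{itemize}
An \emph{origin} is a diagonal vertex at which no $f_i^{-1}$ is defined. A \emph{box} is a component of the graph of $f_1,\dots,f_4$ that contains an origin $o$ and no illegal vertex. By (R2), the map $(a,b,c,t)\mapsto f_4^tf_3^cf_2^bf_1^ao$ identifies a box with a rectangular grid. Its floor is a cube $\{0,\dots,n-1\}^3$ whose diagonal vertices are the points $(a,a,a)$. We call $n$ its \emph{side}.
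\begin{itemize}
\item[(R3)] The maps $g_1,g_2,g_3$ are defined at floor vertices. They send floor vertices, diagonal vertices and origins to vertices of the same kinds, and they agree at diagonal vertices. The map $g_i$ respects $f_j$ for $j\in[3]\setminus\{i\}$.
\item[(R4)] Each floor vertex $v$ carries a letter from a fixed alphabet, unchanged by $f_1$ and $f_3$. Thus a box of side $n$ carries a word of length $n$ along its $f_2$-axis. The label of $v$ also displays the letter of $g_1v$ and the truth values of $g_1v=v$ and $g_2g_1v=g_3v$.
\end{itemize}
Let $x$ be a box of side $n$. If $g_1$ takes its floor slice $(a,\cdot,\cdot)$ to the corresponding slice of a box $x'$ of side $n$, put $\pi_ax=x'$. By (R3), $g_2$ and $g_3$ then do the same on the slices $(\cdot,a,\cdot)$ and $(\cdot,\cdot,a)$. This defines partial injections $\pi_0,\dots,\pi_{n-1}$ on the boxes of side $n$. If all $\pi_ax$ are defined, the floor of $x$ displays their words and the truth values of $\pi_ax=x$ and $\pi_b\pi_ax=\pi_cx$.
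\begin{itemize}
\item[(R5)] Some origins are flagged as \emph{leaders}, and some leaders as \emph{leaves} or \emph{tokens}. Leaves have residue $1$ and tokens have residue $0$. The maps $h_1,h_2$ have disjoint ranges. If the word at a leader begins with $sb\#$, where $s$ is a binary string and $b$ is a bit, then $h_1$ and $h_2$ send it to leaders whose words begin with $s\#$. This is checked letter by letter, with $h_i$ matching the first $|s|+1$ vertices of the two $f_2$-axes.
\item[(R6)] The successive $f_4$-layers form the run of a deterministic Turing machine with a three-dimensional tape. Its input is the floor. Its head starts at the origin and stays in the cube, and it must be in an accepting state in the last layer.
\end{itemize}
Using the displayed information, the machine checks the following in a box $x$ of side $n$.
\begin{itemize}
\item The word of $x$ consists of $s\#$ for a binary string $s$, a counter modulo $n^7$, data bits and padding. Also $n>|T_s|+|T'_s|$.
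\item The words of all $\pi_ax$ begin with $s\#$, and the counter of $\pi_0x$ is one more than that of $x$.
\item The point $x$ passes $T'_s$.
\item The origin is a leader exactly when the counter is $0$. A leader is a leaf exactly when $s$ is empty, and a token exactly when $s$ ends in $1$.
\end{itemize}
The machine needs $O(\nu+\log M)$ states to store $\xi,M,m_0$. It has enough space for some side $n=(\nu+\log M+|s|)^{O(1)}$, and for that side its running time is of the same form. A label is marked if its residue is one of $1,\dots,m_0$ or it has the token flag. There are $\nu^{O(1)}$ labels.

\medskip\noindent\textbf{Proof of (i).}
Put $I=\ill(Y)$ and $\gamma=M\beta-m_0\in[0,1)$. Call an origin $o$ \emph{broken} if it lies in no box. In that case some path from $o$ of the form $f_4^tf_3^cf_2^bf_1^ao$ reaches an illegal vertex through legal ones. We recover $o$ from that vertex by applying $f_4^{-1},f_3^{-1},f_2^{-1},f_1^{-1}$ in turn, each as often as possible. So there are at most $I$ broken origins.

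Next, at most $2n^4I$ boxes of side $n$ have some $\pi_a$ undefined. To see this, let $o$ be the origin of such a box. By (R3), $g_1$ takes its slice $(a,\cdot,\cdot)$ to an $n\times n$ grid with a diagonal vertex in position $(a,a)$. Move this grid backwards along $f_1$. As long as its vertices are legal, (R2) moves the diagonal vertex one step towards the corner. Hence either one of the vertices
$$f_3^cf_2^bf_1^{-i}g_1f_1^ao\qquad(0\le i\le a,\quad 0\le b,c<n)$$
is illegal, or $f_1^{-a}g_1f_1^ao$ is an origin. In the second case that origin is broken, since $\pi_a$ is undefined. Each of these words is a partial injection, so the number of boxes concerned is at most $n^4I+nI$.

Let $X_{s,n}$ be the set of boxes with string $s$ and side $n$. If it is non-empty, complete the maps $\pi_a$ to permutations of it. Every box at which all $\pi_a$ were defined passes $T_s$. If $0.s>\gamma$, then $T_s$ rejects this system. As $|T_s|<n$, it follows that
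$$\sum_{s:\,0.s>\gamma}|X_{s,n}|\le2n^5I.$$

Call a leader \emph{true} if it lies in a box whose string satisfies $0.s\le\gamma$, and \emph{false} otherwise. Starting at a leader in $X_{s,n}$ and following $g_1$, we either visit $n^7$ boxes of $X_{s,n}$ with counters $0,\dots,n^7-1$, or first reach a broken origin. Different leaders give disjoint sequences. Counting also the leaders that are themselves broken, we find that the number of false leaders is at most
$$I+I+\sum_{n\ge1}2n^{-2}I\le6I.$$

For $0.s\le\gamma$, put $\psi(s)=\min\{1,2^{|s|}(\gamma-0.s)\}$. Then $\psi(\emptyset)=\gamma$, and $b+\psi(sb)\le2\psi(s)$ whenever $0.sb\le\gamma$. Give a true leader with string $s$ the weight $\psi(s)$, and a false leader the weight $1$. For a true leader $v$ with string $sb$, the weights satisfy
$$b+\psi(v)\le\psi(h_1v)+\psi(h_2v).$$
Sum these inequalities. Each leader occurs at most once on the right, so the number of true tokens is at most $\gamma$ times the number of true leaves, plus $6I$. At most $7I$ further vertices carry the token flag. By (R1), every residue occurs at most $|Y|/M+I$ times. Therefore
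$$\mk(Y)\le(m_0+\gamma)(|Y|/M+I)+13I\le\beta|Y|+(M+13)I.$$

\medskip\noindent\textbf{Proof of (ii).}
Let $s_i$ consist of the first $i$ binary digits of $M\alpha-m_0$, and fix $J$. For $0\le i\le J$, take a system in which every point passes $T'_{s_i}$. By taking disjoint copies, we may assume that it has $N/2^i$ points, with $N$ independent of $i$. Choose a side $n$ as above and take the product of the system with $\mathbb Z_{n^7}$. Let $\pi_0$ advance the counter, and let unused permutations be the identity.

Represent every point by a box. There are $N/2^i$ leaders with string $s_i$, so we can arrange the leaders in complete binary trees by $h_1,h_2$. The total number of vertices used is at most
$$N\sum_{i\ge0}2^{-i}(\nu+\log M+i)^{O(1)},$$
with an exponent depending only on the algorithm. This is at most $MN$ for a suitable $M=\nu^{O(1)}$, independent of $J$.

Add blank vertices to reach $MN$ vertices. Assign each residue to $N$ of them, giving residue $1$ to the $N$ leaves and residue $0$ to the $N\cdot0.s_J$ tokens. Define $h_0$ accordingly. All vertices are now legal, and the proportion of marked vertices is $(m_0+0.s_J)/M$. This tends to $\alpha$ as $J\to\infty$.
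\end{proof}

\subsection{From games to tests}\label{sec:games}

Tailored games were first converted into subgroup tests in \cite{BCLV}, with separate permutations for each question. The games in Theorem~\ref{th:BCV} can have exponentially many questions, while we need a test of polynomial size. We therefore store the seed in the data. To check that equal questions receive equal matrices, we sort the questions. This borrows the use of routing networks in proof checking \cite{PS} and the binary-search test for sortedness \cite{EKKRV}.

\begin{proposition}\label{pr:test}
From a Turing machine $\mathcal M$ one can compute in polynomial time a test that is satisfiable if $\mathcal M$ halts, and rejects every system otherwise.
\end{proposition}

\begin{proof}
Take the game of Theorem~\ref{th:BCV}, and let $\nu\ge2$ be the size of its description. A \emph{certificate} for a seed $y$ is a consistent list of $2\Lambda$ equations $\langle c_i,\gamma\rangle=s_i$ in $\gamma\in\FF^{2\Lambda}$ that determines all readable coordinates and has all its solutions in $A_y$. As the game is tailored, the last condition need only be checked on an affine basis of the solutions. So certificates can be recognized in polynomial time.

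\medskip\noindent\textbf{The test.}
A signed permutation of $X$ is a permutation together with a sign bit at each point, and it acts on the basis vectors $e_x$ of $\mathbb C^X$. We use permutations $\tau_1,\dots,\tau_m$ and $\rho_1,\dots,\rho_{2m-1}$, and signed permutations
$$U_j,\ S_{k,j}\quad(j\in[\Lambda],\ k\in[m]),\qquad P_{i,j}\quad(i,j\in[2\Lambda]).$$
Write $\rho=\rho_{2m-1}\cdots\rho_1$, $U_{\Lambda+j}=\tau_mU_j\tau_m$ and $P_{i,0}=I$. The data at $x$ include an \emph{address} $z(x)\in\FF^m$, strings $q_1(x),\dots,q_m(x)$ of length at most $\nu$, and a list $(c_i,s_i)_{i\in[2\Lambda]}$. Strings are ordered lexicographically. The point $x$ passes if the following hold for all indices.
\begin{itemize}
\item[(T1)] The address of $\tau_ix$ is $z(x)$ with its $i$th bit changed. Also $\tau_i^2x=x$ and $\tau_i\tau_jx=\tau_j\tau_ix$.
\item[(T2)] Each $U_j$ preserves the address of $x$. Also $U_j^2e_x=e_x$ and $U_iU_je_x=U_jU_ie_x$, for $i,j\in[2\Lambda]$.
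\item[(T3)] If $z(x)=y0$, then the list at $x$ is a certificate for $y$, and
$$P_{i,j}e_x=U_j^{c_{ij}}P_{i,j-1}e_x,\qquad P_{i,2\Lambda}e_x=(-1)^{s_i}e_x.$$
\item[(T4)] We have $\rho_ix\in\{x,\tau_1x,\dots,\tau_mx\}$.
\item[(T5)] For $i\ge k$, we have $q_k(\tau_ix)=q_k(x)$ and $S_{k,j}\tau_ie_x=\tau_iS_{k,j}e_x$.
\item[(T6)] We have $q(z(x))\le q_k(\rho x)$ if the $k$th bit of $z(\rho x)$ is $0$, and $q(z(x))\ge q_k(\rho x)$ if it is $1$. In the case of equality, $S_{k,j}\rho e_x=\rho U_je_x$ for all $j\in[\Lambda]$.
\end{itemize}

\medskip\noindent\textbf{If $\mathcal M$ halts.}
Let the strategy in Theorem~\ref{th:BCV}(i) act on $\mathbb C^\Omega$. Take $X=\Omega\times\FF^m$, let $\tau_i$ change the $i$th address bit, and let $U_j$ act at address $z$ as $V_{q(z),j}$. Then (T1) and (T2) hold.

Let $x$ have address $y0$, and write $U^c=\prod_{j\le2\Lambda}U_j^{c_j}$. The vectors $c$ with $U^ce_x=\pm e_x$ form a subspace $H$, on which the signs define a character $(-1)^{s(c)}$. The subspace contains the readable unit vectors. If $\langle c,\gamma\rangle=s(c)$ for all $c\in H$, then the joint spectral projection $G_\gamma$ of $U_1,\dots,U_{2\Lambda}$ satisfies $\langle G_\gamma e_x,e_x\rangle=|H|/4^\Lambda>0$. As the value is $1$, we get $\gamma\in A_y$. So a spanning list for $H$, with its signs, is a certificate. Both $H$ and $s$ are constant on orbits of the commuting maps $U_j$. Using one list on each orbit, we see that (T3) defines signed permutations $P_{i,j}$ at these addresses. At the other addresses, let $P_{i,j}$ be the identity.

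Let $\rho$ permute the addresses so that the questions appear in non-decreasing order, and factor it by Lemma~\ref{le:benes}. On each subcube obtained by fixing the first $k-1$ address bits, let $q_k$ be the last question that $\rho$ places in its lower half. Let $S_{k,j}$ act there as $V_{q_k,j}$. Then (T4)--(T6) hold.

\medskip\noindent\textbf{If $\mathcal M$ does not halt.}
Suppose that a proportion $\varepsilon$ of the points of a system $X$ fail. Call a quantity \emph{small} if it is at most $\nu^C\varepsilon^{1/C}$ for an absolute constant $C$. We obtain a contradiction when $\varepsilon$ is below a sufficiently high fixed power of $1/\nu$. Padding the description of the test then proves the proposition. Every word is a permutation, so changing the permutations and data on a small proportion of points keeps the proportion of failing points small.

\smallskip\noindent\emph{Step 1: making $X$ a product.}
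Put $\tau^u=\tau_1^{u_1}\cdots\tau_m^{u_m}$. For fixed $u$, condition (T1) gives $z(\tau^ux)=z(x)+u$ outside a proportion $m\varepsilon$ of points. Taking $u$ uniformly at random shows that
\begin{equation}\label{eq:uniform}
\text{the distribution of $z(x)$ is within $m\varepsilon$ of uniform in total variation.}
\end{equation}
Similarly, if $u'$ is $u$ with its $i$th bit changed, then $\tau^{u'}\tau_ix=\tau^ux$ outside a small proportion of points.

Choose $z_0$ uniformly at random, so that $z(x)+z_0$ is uniform and independent of $x$. Let $\Omega=z^{-1}(z_0)$, and consider the injection
$$x\longmapsto\big(\tau^{z(x)+z_0}x,\ z(x)\big).$$
By Markov's inequality we can fix $z_0$ with two properties. First, $2^m|\Omega|/|X|$ differs from $1$ by a small amount. Second, outside a small proportion of points, the injection takes values in $\Omega\times\FF^m$ and turns each $\tau_i$ into the change of the $i$th address bit.

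Transport the permutations and data along this injection where possible, and complete them. We may thus assume that $X=\Omega\times\FF^m$, with the standard addresses and maps $\tau_i$. After another small change, each $U_j$ preserves all addresses. It then acts at address $z$ as a signed permutation $U_{z,j}$ of $\Omega$.

\smallskip\noindent\emph{Step 2: equal questions have close matrices.}
For a signed permutation $U$ of $X$, let $\overline U(x)$ be the signed basis vector of $\mathbb C^\Omega$ obtained from $Ue_x$ by forgetting the address. Define the records
$$r(x)=\big(q(z(x)),\overline U_1(x),\dots,\overline U_\Lambda(x)\big),\qquad r_k(x)=\big(q_k(x),\overline S_{k,1}(x),\dots,\overline S_{k,\Lambda}(x)\big).$$
Write $r\preceq r'$ if $r=r'$ or the first entry of $r$ is strictly smaller. This is a partial order.

Consider a subcube obtained by fixing $\omega\in\Omega$ and the first $k-1$ address bits. By (T5), $r_k$ can change along an edge of this subcube only at failing points. A set containing at most half of a cube has at least as many boundary edges as vertices. Hence, outside a small proportion of $X$, every $r_k$ equals its most frequent value on the relevant subcube. Call that value the \emph{pivot} of the subcube.

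By (T4), $\rho$ preserves the $\Omega$-coordinate outside a small proportion of points. Applying this at $x$ and at its images under the $U_j$, and using (T6), we get the following for all $x$ outside a small exceptional proportion. The point $\rho x$ has the same $\Omega$-coordinate as $x$. For each $k$, the record $r(x)$ is $\preceq$ or $\succeq$ the pivot of the $k$th subcube containing $\rho x$, according as the $k$th address bit of $\rho x$ is $0$ or $1$.

Take two non-exceptional points with the same $\Omega$-coordinate. At the first address bit where their images under $\rho$ differ, a common pivot lies between their records. The records are thus comparable, so they are equal if the questions are equal. Now choose $z$ uniformly, and $z'$ uniformly among the addresses with $q(z')=q(z)$. Then $z'$ is also uniform, and so $\mathbb E\sum_{j\le\Lambda}\|U_{z,j}-U_{z',j}\|_2^2$ is small. By averaging, we can choose one address $z_q$ for each question $q$ so that
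$$\mathbb E_z\sum_{j\le\Lambda}\|U_{z,j}-U_{z_{q(z)},j}\|_2^2$$
is small.

\smallskip\noindent\emph{Step 3: constructing a strategy.}
By Markov's inequality, at least $9/10$ of the seeds $y$ are \emph{typical}: the last sum is small at both $y0$ and $y1$, and a small proportion of the points at address $y0$ fail. For such a seed, abbreviate $U_{y0,j}$ to $U_j$ for $j\in[2\Lambda]$. By (T2), the map $c\mapsto U^c$ is a homomorphism up to a small error in $\|\cdot\|_2$, uniformly in its arguments, since only $O(\Lambda^2)$ relations are needed to multiply two such words. The same holds for the $\Lambda$ matrices $U_{z_q,j}$ if $q$ is a question of $y$.

Pad all matrices by the identity to dimension $N=\lfloor1.1|\Omega|\rfloor$. Theorem~\ref{th:GH} gives commuting unitary involutions $W_1,\dots,W_{2\Lambda}$ at small distance from $U_1,\dots,U_{2\Lambda}$. For each question $q$ of a typical seed, it also gives commuting unitary involutions $V_{q,j}$ at small distance from $U_{z_q,j}$. We choose these once for each $q$, and let $V_{q,j}=I$ for all other questions. This defines a strategy.

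Fix a typical seed $y$, and let $\omega$ range over the passing points at address $y0$, with certificates $(c_i(\omega),s_i(\omega))$. Telescoping along (T3) gives, for each $i$,
\begin{align*}
\frac1N\sum_\omega\big\|W^{c_i(\omega)}e_\omega-(-1)^{s_i(\omega)}e_\omega\big\|^2
&\le\frac{2\Lambda}N\sum_j\sum_\omega\big\|(W_j-U_j)P_{i,j-1}e_\omega\big\|^2\\
&\le2\Lambda\sum_j\|W_j-U_j\|_2^2.
\end{align*}
Here we used that the vectors $P_{i,j-1}e_\omega$ are, up to sign, distinct basis vectors at address $y0$. The right side is small. Each summand on the left is four times the spectral mass of $e_\omega$ on the answers that violate the $i$th equation.

Let $G_a$ and $G'_b$ be the joint spectral projections of the first and the last $\Lambda$ matrices $W_j$. All solutions of a certificate are accepted, so $\sum_{(a,b)\in A_y}\|G_aG'_b\|_2^2$ is at least $10/11$ minus a small quantity.

Put $E_a=E_{q(y0),a}$ and $E'_b=E_{q(y1),b}$. By Parseval's identity,
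$$\sum_a\|E_a-G_a\|_2^2=\mathbb E_{c\in\FF^\Lambda}\Big\|\prod_jV_{q(y0),j}^{c_j}-\prod_jW_j^{c_j}\Big\|_2^2,$$
which is small. The same holds for $\sum_b\|E'_b-G'_b\|_2^2$, and hence for $\sum_{a,b}\|E_aE'_b-G_aG'_b\|_2^2$. Since $\tr(E_aE'_b)=\|E_aE'_b\|_2^2$, our strategy has value at least $\frac9{10}\cdot\frac{10}{11}$ minus a small quantity. This contradicts Theorem~\ref{th:BCV}(ii).
\end{proof}

\subsection{Completing the proofs}

Let $w\in(\delta/2,\delta-1)$ be irrational, with continued fraction convergents $p_i/q_i$. The errors $\epsilon_i=p_i-wq_i$ alternate in sign and satisfy $|\epsilon_i|<|\epsilon_{i-1}|<1/q_i$. Infinitely many $q_i$ are odd. For such an $i$, choose $t\in\{1,2\}$ so that $3q_{i-1}+tq_i$ is odd. The pairs
$$(p_i,q_i)\qquad\text{and}\qquad(3p_{i-1}+tp_i,\ 3q_{i-1}+tq_i)$$
have errors of opposite signs. Name them $(p,q)$ and $(p',q')$ so that $p/q<w<p'/q'$, and define $\kappa$ and the irrational number $\alpha$ as in Proposition~\ref{pr:graph}. Then $\kappa\le4/q_i$ and $|q-q'|\ge3q_{i-1}$. The string $\xi$ encoding $p,q,p',q'$ has length $\nu=O(\log q_i)$.

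Thus, for any fixed $C$, a rule with $\nu^C$ labels and the number $K=\nu^C$ meet the numerical conditions of Proposition~\ref{pr:graph} once $i$ is large. Note also that, for $u\in[0,1)$,
\begin{equation}\label{eq:compare}
u<\alpha\quad\Longleftrightarrow\quad w<\frac{up+(1-u)p'}{uq+(1-u)q'}.
\end{equation}
In both proofs below, the algorithm producing $T(\xi,u)$ depends only on $w$. So $C$ is fixed before $i$ is chosen.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity is Lemma~\ref{le:basic}(ii), and rational values are realized by \cite[Theorem 1.3]{AH}. Let $w$ be irrational and the infimum of a computable sequence of rationals. Given $\xi$ and $u$, consider the machine that runs through this sequence and halts when a term is below the fraction in \eqref{eq:compare}. Its description can be written in polynomial time. Let $T(\xi,u)$ be the test given for it by Proposition~\ref{pr:test}. This test is satisfiable if $u<\alpha$, and rejects all systems if $u>\alpha$. Proposition~\ref{pr:rule} with $\beta=\alpha$ supplies a rule to which Proposition~\ref{pr:graph} applies with $\alpha_n=\alpha$.
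\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
As $w$ is a fixed algebraic number, \eqref{eq:compare} can be decided in polynomial time. If $u>\alpha$, let every point fail $T(\xi,u)$. If $u<\alpha$ has reduced denominator $2^h$, let $T(\xi,u)$ consist of condition (T1) with $m=h^2$, padded so that $|T(\xi,u)|\ge2m$. This test is satisfiable. The estimate \eqref{eq:uniform} uses only (T1), and shows that the test rejects every system with fewer than $2^{m-1}$ points.

Put $J=\lfloor\sqrt{\log_2(2n)}\rfloor$ and $\alpha_n=\max\{u_0,\lfloor2^J\alpha\rfloor/2^J\}$, with $u_0$ from Proposition~\ref{pr:rule}. Every dyadic $u\in(\alpha_n,\alpha)$ has $h>J$. So each test with $u>\alpha_n$ rejects all systems with at most $n$ points, and Propositions~\ref{pr:rule} and \ref{pr:graph} apply. The number $\alpha$ is irrational and algebraic, so Liouville's inequality gives $\alpha-\alpha_n\ge2^{-O(J)}$. The theorem follows.
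\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Let $A$ be a computably enumerable, undecidable set of positive integers. The number $w=2-\sum_{i\in A}4^{-i}$ lies in $(3/2,2)$ and is upper semicomputable but not computable. By Theorem~\ref{th:main}, it equals $w_F$ for a connected graph $F$, of order $h$ say. If the assertion failed for some $g$, then Lemma~\ref{le:basic}(ii) would give
$$\frac{\wsat(n,F)}n-g(n)\le w\le\frac{\wsat(n,F)+h^2}n$$
for all large $n$. These computable intervals shrink to $w$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that, from $3/2$ onwards, the only restriction on a weak saturation limit is the one already present in Alon's subadditivity argument. All our counterexamples to Conjecture~\ref{conj} have irrational limits, since we use irrationality to make the surpluses of the units small and non-zero. This leaves the following question.

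\begin{question}
Is there a graph $F$ such that $w_F$ is rational and $\wsat(n,F)-w_Fn$ is unbounded?
\end{question}

Our construction does not apply directly to weak rainbow saturation. There, the color of an added edge can rule out any one original edge, whereas our templates use every edge of a cell. It would be interesting to know whether the limits of Li, Ma and Xie \cite{LMX} are equally unrestricted.

\begin{question}
Is every sufficiently large upper semicomputable number the weak rainbow saturation limit of some graph?
\end{question}

\end{document}
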